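\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{On the dynamics of Kreiss bounded operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $L^p$-spaces on which the Kreiss resolvent condition is compatible with frequent hypercyclicity: for $1\le p<\infty$, the spaces $\ell^p$ and $L^p[0,1]$ carry a Kreiss bounded frequently hypercyclic operator if and only if $p\ne2$. This comes from a trichotomy for the invariant measures of Kreiss bounded operators on $\ell^p$, $1<p<\infty$. For $p=2$, every ergodic measure has discrete spectrum. For $p<2$, every invariant measure has zero entropy, but weakly mixing measures with full support occur. For $p>2$, a single uniformly Kreiss bounded operator models every nonatomic invertible ergodic system. Positive entropy reappears on $\ell^1$. Finally, for $p>2$, we construct strongly Kreiss bounded frequently hypercyclic operators whose powers grow arbitrarily slowly.
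\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a separable complex Banach space, $\mathcal L(X)$ is its algebra of bounded operators, and $\T$ is the unit circle. An operator $T\in\mathcal L(X)$ is \textit{Kreiss bounded} if its spectrum lies in the closed unit disc and, for some constant $K$,
\begin{equation}\label{kreiss}
\|(I-zT)^{-1}\|\le\frac{K}{1-|z|},\qquad |z|<1.
\end{equation}
In finite dimension this is equivalent to power boundedness. In infinite dimension several conditions lie between the two. We write $M_N(T):=\frac1N\sum_{n=0}^{N-1}T^n$.

\begin{df}
An operator $T\in\mathcal L(X)$ is called
\begin{enumerate}
\item \textit{uniformly Kreiss bounded} (UKB) if $\sup_{N\ge1}\sup_{\lambda\in\T}\|M_N(\lambda T)\|<\infty$;
\item \textit{strongly Kreiss bounded} if $\sup_{w\in\mathbb C}e^{-|w|}\|e^{wT}\|<\infty$;
\item \textit{absolutely Ces\`aro bounded} (ACB) if $\sum_{n<N}\|T^nx\|\le CN\|x\|$ for some $C$ and all $N$ and $x$;
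\item \textit{strongly Ces\`aro bounded} (SCB) if $\sum_{n<N}|\langle x^*,T^nx\rangle|\le CN\|x^*\|\|x\|$ for some $C$ and all $N$, $x$ and $x^*$.
\end{enumerate}
\end{df}

These conditions are ordered by
\[
\text{power bounded}\ \Longrightarrow\ \text{ACB}\ \Longrightarrow\ \text{SCB}\ \Longrightarrow\ \text{UKB}\ \Longrightarrow\ \text{Kreiss bounded},
\]
and strongly Kreiss bounded operators are UKB; see \cite{CCEL,GZ,MSZ}. Much of the literature concerns the growth of $\|T^n\|$. In this respect Hilbert spaces and reflexive $L^p$-spaces behave alike. Arnold \cite{ArGap} proved that a Kreiss bounded operator on a UMD space satisfies $\|T^n\|=\mathcal O(n^{1-\eps})$ for some $\eps>0$, and $\eps$ can be arbitrarily small already on $\ell^2$, see \cite{BoMu}.

We are interested in what the orbits can do. Recall that $T$ is \textit{hypercyclic} if it has a dense orbit. It is \textit{frequently hypercyclic} (resp.\ \textit{upper frequently hypercyclic}) if some orbit visits each nonempty open set along a set of times of positive lower (resp.\ upper) density. By Birkhoff's theorem, an operator having an ergodic invariant probability measure with full support is frequently hypercyclic. Our reference for these notions is \cite{BM}.

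Berm\'udez, Bonilla, M\"uller and Peris \cite{BBMP} found hypercyclic ACB operators. In the other direction, Abbar, Arnold and Coine \cite[Corollary~4.7]{AAC} proved that an SCB operator on a nonzero Banach space is never upper frequently hypercyclic. Their argument depends on the moduli in the definition of SCB, and Arnold \cite{ArUKB} showed that UKB does not imply SCB, even on a Hilbert space. This leaves open whether a resolvent condition alone prevents frequent hypercyclicity. Our first main result shows that the answer depends on the space.

\begin{thm}\label{thmA}
Let $1\le p<\infty$ and let $X$ be $\ell^p$ or $L^p[0,1]$. The following assertions are equivalent:
\begin{enumerate}
\item $p\ne2$.
\item Some UKB operator on $X$ has a weakly mixing invariant probability measure with full support.
\item Some UKB operator on $X$ is frequently hypercyclic.
\item Some Kreiss bounded operator on $X$ is upper frequently hypercyclic.
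\end{enumerate}
\end{thm}

The two sides of $p=2$ are not symmetric, and ergodic theory tells them apart. By a \textit{system} we mean a measure preserving transformation $\tau$ of a standard probability space $(\Omega,\nu)$. We say that $T$ \textit{models} the system if the latter is isomorphic to $(X,T,\mu)$ for some $T$-invariant Borel probability measure $\mu$. Following Glasner and Weiss \cite{GW}, we call $T$ \textit{universal} if it models every nonatomic invertible ergodic system by a measure with full support. Standard facts of ergodic theory used below can be found in \cite{Gl}.

\begin{thm}\label{thmB}
Let $1\le p<\infty$.
\begin{enumerate}
\item If $p=2$, an ergodic system is modelled by a Kreiss bounded operator on $\ell^p$ if and only if it has discrete spectrum.
\item If $1<p<2$, every system modelled by a Kreiss bounded operator on $\ell^p$ has zero entropy. Nonatomic weakly mixing systems occur.
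\item If $p>2$, there is a universal UKB operator on $\ell^p$.
\item If $p=1$, every nonatomic invertible weakly mixing system is modelled by a UKB operator on $\ell^p$.
\end{enumerate}
\end{thm}

No moment assumption is made on the measures. Assertion (2) holds on every space whose dual has type $2$, and (4) shows that cotype $2$ of the space would not suffice.

The operators in (2) and (3) are explicit. They act on weighted Bergman spaces, which are isomorphic to $\ell^p$. For $p>2$ we use the backward shift, and for $p<2$ the backward shift composed with a badly approximable rotation. In both cases a weight parameter must lie strictly between $1/2$ and $1-1/p$, which is possible exactly when $p\neq2$. A Kreiss bounded hypercyclic operator has no unimodular eigenvalue (Lemma~\ref{abel}), so the usual constructions of invariant measures from eigenvectors are not available.

For $p>2$, even the strong Kreiss condition and a prescribed bound on the powers are no obstacle.

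\begin{thm}\label{thmC}
Let $2<p<\infty$ and let $(\rho_n)$ be a sequence in $[1,\infty)$ tending to infinity. There is a strongly Kreiss bounded, frequently hypercyclic operator $T$ on $\ell^p$ such that $\|T^n\|=\mathcal O(\rho_n)$.
\end{thm}

The text is arranged as follows. Section~2 treats Hilbert spaces, and Section~3 treats entropy, including the case of $\ell^1$. Section~4 studies the shifts on Bergman spaces and completes the proofs of Theorems~\ref{thmA} and~\ref{thmB}. Theorem~\ref{thmC} is proved in Section~5. Invariant measures are always Borel probability measures, and $C$ denotes a constant which may change from line to line.

\section{A rigidity property on Hilbert spaces}

It is known that a square integrable invariant measure on a Hilbert space produces unimodular eigenvectors; see Flytzanis \cite{Fl} and \cite[Chapter~5]{BM}. The point of this section is that the Kreiss condition forces square integrability.

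\begin{thm}\label{hilbert}
Let $T$ be a Kreiss bounded operator on a separable Hilbert space $H$, and let $H_u$ be the closed span of its eigenvectors with unimodular eigenvalues. Every ergodic $T$-invariant measure $\mu$ has discrete spectrum and satisfies $\mu(H_u)=1$.
\end{thm}

We need two lemmas. The first adapts an argument of Jamison \cite{Ja} for power bounded operators.

\begin{lemma}\label{abel}
A Kreiss bounded operator $T\in\mathcal L(X)$ has at most countably many unimodular eigenvalues, and has none if it is hypercyclic.
\end{lemma}

\begin{proof}
Let $Tu=\lambda u$ with $|\lambda|=\|u\|=1$, and set $A_r:=(1-r)(I-r\bar\lambda T)^{-1}$. Then $\|A_r\|\le K$, $A_ru=u$ and $A_r(I-\bar\lambda T)=\frac{1-r}{r}(I-A_r)\to0$ as $r\uparrow1$. Hence $u$ is at distance at least $1/K$ from the range of $T-\lambda$. This range contains the eigenvectors for all other eigenvalues, so the first assertion follows from separability. The second holds because $T-\lambda$ has dense range when $T$ is hypercyclic.
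\end{proof}

The second lemma is a form of the triangular estimate of \cite[Section~2]{ArGap}.

\begin{lemma}\label{triang}
Let $T\in\mathcal L(H)$ satisfy \eqref{kreiss}. For $x\in H$ and $A\subset\{0,\dots,N-1\}$,
\[
|A|^2\sum_{j=N}^{2N-1}\|T^jx\|^2\le64K^2N^2\sum_{k\in A}\|T^kx\|^2.
\]
\end{lemma}

\begin{proof}
Let $u(z):=\sum_{k\in A}z^kT^kx$. For $j\ge N$, the coefficient of $z^j$ in $(I-zT)^{-1}u(z)$ is $|A|T^jx$. Apply Parseval's identity on the circle of radius $r=1-\frac1{2N}$. On this circle $\|(I-zT)^{-1}\|\le2KN$, and $r^{2j}\ge1/16$ for $j\le2N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hilbert}]
Choose $R$ such that $\delta:=\mu(\|x\|\le R)>0$. Apply Lemma~\ref{triang} with $A=\{k<N:\|T^kx\|\le R\}$. For almost every $x$ we have $|A|/N\to\delta$, so Birkhoff's theorem gives $\int\min(\|x\|^2,m)\,d\mu\le64K^2R^2/\delta$ for every $m\in\N$. Thus $\int\|x\|^2\,d\mu<\infty$.

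Let $(\Omega,\tau,\nu)$ be the natural extension of $(H,T,\mu)$, with factor map $F\colon\Omega\to H$. Consider the unitary operator $Vh:=h\circ\tau^{-1}$ on $L^2(\nu)$ and the map
\[
J\colon L^2(\nu)\to H,\qquad Jh:=\int hF\,d\nu.
\]
Since $F\in L^2(\nu;H)$, the operator $J$ is Hilbert--Schmidt. Since $TF=F\circ\tau$, we have $TJ=JV$.

Fix $y\in H$, put $g:=J^*y=\overline{\langle F,y\rangle}$, and let $\sigma$ be the spectral measure of $g$. Identify the cyclic subspace of $g$ with $L^2(\T,\sigma)$, so that $g$ becomes $1$ and $V$ becomes multiplication by $\lambda$. On this subspace $J$ has a kernel: $Jh=\int hu\,d\sigma$ with $u\in L^2(\sigma;H)$. The identities $TJ=JV$ and $\langle Jh,y\rangle=\int h\,d\sigma$ give
\[
Tu(\lambda)=\lambda u(\lambda)\quad\text{and}\quad\langle u(\lambda),y\rangle=1\qquad\text{for $\sigma$-almost every }\lambda.
\]
By Lemma~\ref{abel}, $\sigma$ is purely atomic. Hence $g$ is measurable with respect to the Kronecker factor of $\tau$. As $y$ is arbitrary, so is $F$, and $(H,T,\mu)$ has discrete spectrum. If $y\perp H_u$, the displayed identities force $\sigma=0$, that is, $\langle F,y\rangle=0$ almost everywhere. Therefore $\mu(H_u)=1$.
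\end{proof}

A vector is \textit{reiteratively recurrent} if it returns to each of its neighbourhoods along a set of positive upper Banach density. Grivaux and L\'opez-Mart\'inez \cite{GLM} proved that an adjoint operator on a separable dual space which has a nonzero reiteratively recurrent vector has an invariant measure different from $\delta_0$.

\begin{cor}\label{noUFHC}
Let $T$ be Kreiss bounded and hypercyclic on a nonzero Hilbert space. Then $\delta_0$ is its only invariant measure and $0$ is its only reiteratively recurrent vector. In particular, $T$ is not upper frequently hypercyclic.
\end{cor}

\begin{proof}
Lemma~\ref{abel} gives $H_u=\{0\}$. By Theorem~\ref{hilbert} and the ergodic decomposition, $\delta_0$ is the only invariant measure. Now use the result just quoted, noting that an upper frequently hypercyclic vector is reiteratively recurrent.
\end{proof}

\section{Kreiss boundedness and entropy}

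\subsection{Spaces whose dual has type 2}

Let $(g_n)$ be independent standard complex Gaussian variables. Recall that $X^*$ has type $2$ if there is $\kappa$ such that $\E\|\sum g_ny_n\|^2\le\kappa^2\sum\|y_n\|^2$ for all finite families in $X^*$. This is the case when $X$ is a subspace or a quotient of $L^p$ with $1<p\le2$. The idea of bounding entropy through the local theory of Banach spaces goes back to \cite{GW95}.

\begin{thm}\label{entropy}
Assume that $X^*$ has type $2$ and that $T\in\mathcal L(X)$ is Kreiss bounded. Then every $T$-invariant measure has zero entropy.
\end{thm}

\begin{lemma}\label{gauss}
Under these assumptions, $\E\big\|\sum_{n<N}g_nT^{*n}y\big\|\le6\kappa KN\|y\|$ for all $y\in X^*$ and $N\geq1$.
\end{lemma}

\begin{proof}
Let $r=1-\frac1{2N}$. By \eqref{kreiss}, we can choose $M\ge N$ such that $\|\sum_{n<M}(r\lambda T)^n\|\le3KN$ for all $\lambda\in\T$. Put $\zeta=e^{2\pi i/M}$. By unitary invariance of the Gaussian law, the vectors
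\[
\sum_{n<M}g_nr^nT^{*n}y\qquad\text{and}\qquad M^{-1/2}\sum_{m<M}g_m\sum_{n<M}(r\zeta^mT^*)^ny
\]
have the same distribution. By type $2$, the expected norm of the second is at most $3\kappa KN\|y\|$. Since $r^n\ge1/2$ for $n<N$, the contraction principle finishes the proof.
\end{proof}

We also use Sudakov's inequality \cite[Theorem~3.18]{LT}: if $Z_1,\dots,Z_m$ are centred, jointly Gaussian real variables with $\|Z_i-Z_j\|_2\ge a$ for $i\ne j$, then $a\sqrt{\log m}\le C\,\E\max_iZ_i$.

\begin{proof}[Proof of Theorem \ref{entropy}]
Let $\mu$ be invariant. Fix $y\in X^*$, put $f:=\re y$, and take $t\in\mathbb R$ with $\mu(f=t)=0$. Set $q:=\one_{\{f>t\}}$. Countably many such functions generate the Borel $\sigma$-algebra, and entropy is subadditive under joins. It therefore suffices to prove that the partition defined by $q$ has zero dynamical entropy.

Consider the pseudometrics and the Gaussian process
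\[
d_N(x,x')^2:=\frac1N\sum_{n<N}|f(T^nx)-f(T^nx')|^2,\qquad Z_x:=\re\sum_{n<N}g_n\langle y,T^nx\rangle.
\]
We have $\E|Z_x-Z_{x'}|^2\ge\frac N2d_N(x,x')^2$. Suppose that $x_1,\dots,x_m$ are $\eta$-separated for $d_N$ and lie in a set of norm diameter at most $\rho$. By Lemma~\ref{gauss}, $\E\max_i(Z_{x_i}-Z_{x_1})\le6\kappa K\|y\|\rho N$. Sudakov's inequality then yields
\begin{equation}\label{sud}
\log m\le C_0N\rho^2/\eta^2,
\end{equation}
where $C_0>0$ depends only on $\kappa$, $K$ and $\|y\|$.

Let $0<\eps<1/6$. Choose $\delta>0$ with $\mu(|f-t|\le\delta)<\eps$, put $\eta=\delta\sqrt\eps$, and choose $\rho>0$ with $C_0\rho^2/\eta^2=\eps$. There are finitely many sets, say $L$, which are Borel, have diameter at most $\rho$, and whose union $D$ satisfies $\mu(D)>1-\eps$. Take a maximal $\eta$-separated subset in each of them. By \eqref{sud}, we obtain for each $N$ a Borel map $\pi\colon X\to X$ with at most $1+Le^{\eps N}$ values such that $d_N(x,\pi(x))\le\eta$ on $D$.

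Let $p_n:=\mu\{x:q(T^nx)\ne q(T^n\pi(x))\}$. If $x$ belongs to this set and $|f(T^nx)-t|>\delta$, then $|f(T^nx)-f(T^n\pi(x))|>\delta$. For $x\in D$, the last inequality holds for at most $N\eta^2/\delta^2=\eps N$ indices $n<N$. Hence $\frac1N\sum_{n<N}p_n\le3\eps$.

Write $\mathsf H$ for Shannon entropy and $\mathsf h(s):=-s\log s-(1-s)\log(1-s)$. The value $q(T^nx)$ is determined by $\pi(x)$ and an event of probability $p_n$. By concavity of $\mathsf h$,
\[
\mathsf H(q,q\circ T,\dots,q\circ T^{N-1})\le\mathsf H(\pi)+\sum_{n<N}\mathsf h(p_n)\le\log(1+Le^{\eps N})+N\mathsf h(3\eps).
\]
Divide by $N$, let $N\to\infty$, and then let $\eps\to0$.
\end{proof}

\subsection{The space \texorpdfstring{$\ell^1$}{l1}}

Theorem~\ref{entropy} fails at the endpoint, since the next result applies to Bernoulli shifts.

\begin{prop}\label{ell1}
Every nonatomic invertible weakly mixing system is modelled by a UKB operator on $\ell^1$.
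\end{prop}

\begin{proof}
By the Jewett--Krieger theorem, we may assume that $\tau$ is a minimal uniquely ergodic homeomorphism of a Cantor set $\Omega$. Let $Uf:=f\circ\tau$. For continuous $f$, van der Corput's inequality and unique ergodicity give, for every $L\geq1$,
\[
\limsup_{N\to\infty}\sup_{\lambda\in\T}\|M_N(\lambda U)f\|_\infty^2\le\frac CL\sum_{h=0}^{L}\Big|\int\bar f\,U^hf\,d\nu\Big|.
\]
If $\int f\,d\nu=0$, weak mixing shows that the left-hand side is $0$.

Let $\mathcal A_0$ be the space of constants and $N_0=1$. We choose inductively finite clopen partitions of $\Omega$, with associated spaces of step functions $\mathcal A_k$, and integers $N_k>N_{k-1}$, such that:
\begin{itemize}
\item $U^n\mathcal A_{k-1}\subset\mathcal A_k$ for $0\le n\le N_{k-1}$, and $\bigcup_k\mathcal A_k$ contains all locally constant functions;
\item $\|M_N(\lambda U)f\|_\infty\le2^{-k}\|f\|_\infty$ for $N\ge N_k$, $\lambda\in\T$ and $f\in\mathcal A_k$ of mean zero.
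\end{itemize}
Let $\E_k$ be the conditional expectation onto $\mathcal A_k$. Let $Y$ be the space of continuous functions $f$ of mean zero such that $2^k\|f-\E_kf\|_\infty\to0$, normed by $\sup_{k\ge0}2^k\|f-\E_kf\|_\infty$. The map $f\mapsto(2^k(\E_k-\E_{k-1})f)_{k\ge1}$ is an isomorphism of $Y$ onto an infinite-dimensional complemented subspace of $(\bigoplus\mathcal A_k)_{c_0}=c_0$. By Pe\l czy\'nski's theorem, $Y^*$ is isomorphic to $\ell^1$.

Let $N_k\le N<N_{k+1}$, $M:=M_N(\lambda U)$ and $\|f\|_Y\le1$. Writing $f=\E_kf+(f-\E_kf)$, we get $\|Mf\|_\infty\le2^{1-k}$. Hence $2^i\|Mf-\E_iMf\|_\infty\le8$ for $i\le k+1$. For $i\ge k+2$ we have $M\mathcal A_{i-1}\subset\mathcal A_i$, and so
\[
2^i\|Mf-\E_iMf\|_\infty\le4\cdot2^{i-1}\|f-\E_{i-1}f\|_\infty.
\]
Thus $M$ maps $Y$ into itself with norm at most $8$, and $U^*$ is UKB on $Y^*$. Finally, the map $\omega\mapsto\delta_\omega\in Y^*$ is injective and satisfies $U^*\delta_\omega=\delta_{\tau\omega}$. It is norm continuous, because $\|\delta_\omega-\delta_{\omega'}\|\le2^{1-k}$ when $\omega$ and $\omega'$ lie in one cell of the $k$-th partition.
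\end{proof}

\section{Kreiss bounded backward shifts on Bergman spaces}

Let $1\le p<\infty$, $1/p+1/p'=1$ and $\alpha>0$. Let $X_{p,\alpha}$ be the Bergman space of holomorphic functions on the unit disc which are $p$-integrable for the weight $(1-|z|)^{\alpha p-1}$. Put $W_0(z)=1+z$. For $j\ge1$, let $W_j$ be the polynomial whose coefficients equal $1$ at $2^j$, vanish outside $(2^{j-1},2^{j+1})$, and are affine on $[2^{j-1},2^j]$ and on $[2^j,2^{j+1}]$. Denoting by $\|\cdot\|_p$ the norm of $L^p(\T)$, we have $\|W_j\|_p\le C2^{j/p'}$. We equip $X_{p,\alpha}$ with the classical equivalent norm
\begin{equation}\label{LP}
\|f\|:=\Big(\sum_{j\ge0}2^{-j\alpha p}\|W_j*f\|_p^p\Big)^{1/p};
\end{equation}
see \cite[Appendix~2]{Pe}. The coefficient multiplier $(n+1)^{1/p-\alpha}$ is an isomorphism of $X_{p,\alpha}$ onto the unweighted Bergman space $X_{p,1/p}$, which is isomorphic to $\ell^p$ by \cite{LP}. For $\beta\in\T$, define
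\[
T_\beta f(z):=\frac{f(\beta z)-f(0)}{z}.
\]
Thus $B:=T_1$ is the backward shift. On the unweighted space it is not frequently hypercyclic when $p\ge2$, see \cite{MT}.

\begin{thm}\label{bergman}
Let $p\ne2$ and let $\alpha$ lie strictly between $1/2$ and $1/p'$.
\begin{enumerate}
\item If $p<2$ and $\beta=e^{2\pi i\sqrt2}$, then $T_\beta$ is UKB on $X_{p,\alpha}$ and has a weakly mixing invariant measure with full support.
\item If $p>2$, then $B$ is UKB and universal on $X_{p,\alpha}$.
\end{enumerate}
\end{thm}

In the next three subsections, $p$ and $\alpha$ are as in this statement, and $\beta=1$ when $p>2$.

\subsection{The uniform Kreiss estimate}

Hardy and Littlewood \cite{HL} proved that, if $\theta$ is irrational with bounded partial quotients, for instance $\theta=\sqrt2$, then
\begin{equation}\label{HL}
\sup_{w\in\T}\Big|\sum_{n<N}e^{i\pi\theta n^2}w^n\Big|\le C\sqrt N,\qquad N\ge1.
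\end{equation}

\begin{prop}\label{UKB}
The operator $T_\beta$ is UKB on $X_{p,\alpha}$.
\end{prop}

\begin{proof}
Consider the isometry $Vf(z):=\bar zf(\beta z)$ of $L^p(\T)$. We have
\begin{equation}\label{coef}
\widehat{V^nf}(k)=\beta^{nk+n(n+1)/2}\widehat f(k+n),\qquad k\in\Z,
\end{equation}
and $T_\beta^nf$ has the same coefficients for $k\ge0$. Fix $N$ and $\lambda\in\T$, and put $M:=M_N(\lambda V)$ and $f_j:=W_j*f$. Then $W_i*M_N(\lambda T_\beta)f=\sum_jW_i*Mf_j$. The terms with $j\le i-2$ vanish. Set $\gamma:=\max(1/2,1/p')$, so that $\gamma>\alpha$. We claim that
\begin{equation}\label{block}
\|W_i*Mf_j\|_p\le C2^{-\gamma(j-i)}\|f_j\|_p,\qquad j\ge i-1,
\end{equation}
with $C$ independent of $N$ and $\lambda$.

For $j\le i+2$, this holds because $M$ is a contraction and $\|W_i\|_1\le C$. Let $j\ge i+3$. The frequencies of $Mf_j$ exceed $2^{j-1}-N$, and those of $W_i$ are smaller than $2^{j-2}$. We may therefore assume that $N>2^{j-2}$.

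If $p>2$, then $Mf_j=Df_j$ with $D(z)=\frac1N\sum_{n<N}(\lambda\bar z)^n$, and $\|D\|_{p'}\le CN^{-1/p'}$. By the inequalities of Young and H\"older,
\[
\|W_i*Mf_j\|_p\le\|W_i\|_p\|Df_j\|_1\le C(2^i/N)^{1/p'}\|f_j\|_p.
\]
If $p<2$, then \eqref{coef} and \eqref{HL} give, for every $k$,
\[
|\widehat{Mf_j}(k)|=\Big|\int_\T f_j(z)\bar z^k\,\frac1N\sum_{n<N}\beta^{n(n+1)/2}(\lambda\beta^k\bar z)^n\,dm(z)\Big|\le CN^{-1/2}\|f_j\|_1,
\]
where $m$ is the Haar measure. As $W_i$ has at most $2^{i+1}$ nonzero coefficients, all in $[0,1]$,
\[
\|W_i*Mf_j\|_p\le\|W_i*Mf_j\|_2\le C(2^i/N)^{1/2}\|f_j\|_p.
\]
This proves \eqref{block}. It follows that
\[
2^{-i\alpha}\|W_i*M_N(\lambda T_\beta)f\|_p\le C\sum_{j\ge i-1}2^{-(\gamma-\alpha)(j-i)}\,2^{-j\alpha}\|f_j\|_p.
\]
Young's inequality in $\ell^p$ gives $\|M_N(\lambda T_\beta)\|\le C$. The case $N=2$ shows that $T_\beta$ is bounded.
\end{proof}

\subsection{Weakly mixing measures for \texorpdfstring{$p<2$}{p<2}}

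We use Baire's theorem in the space of invariant measures, a method which appears in linear dynamics in \cite{GM}.

\begin{prop}\label{baire}
Let $T\in\mathcal L(X)$. Assume that
\begin{enumerate}
\item there is a strongly continuous group $(R_t)_{t\in\mathbb R}$ on $X$ such that $TR_t=e^{it}R_tT$;
\item every nonempty open set has positive measure for some $T$-invariant measure.
\end{enumerate}
Then $T$ has a weakly mixing invariant measure with full support.
\end{prop}

\begin{proof}
Let $\mathcal P$ be the set of invariant measures. It is convex, and Polish for the topology of weak convergence.

\smallskip
\noindent\textit{Step 1: a gluing construction.} Let $(\Omega,\tau,\nu)$ be a system and let $F_0,\dots,F_{L-1}\colon\Omega\to X$ be measurable maps with $F_l\circ\tau=TF_l$. On $\Omega\times(\mathbb R/2\pi\Z)$, with the product probability, define $\tau_t(\omega,s):=(\tau\omega,s+t)$ and
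\[
G_*(\omega,s):=F_l(\omega)\quad\text{for }s\in I_l:=[2\pi l/L,2\pi(l+1)/L).
\]
Given trigonometric polynomials $b_0,\dots,b_{L-1}$, set
\[
G_t(\omega,s):=\sum_{l}\sum_m\widehat{b_l}(m)e^{ims}R_{mt}F_l(\omega).
\]
By (1), $TG_t=G_t\circ\tau_t$, so the law of $G_t$ is in $\mathcal P$. Moreover, $G_t\to\sum_lb_l(s)F_l(\omega)$ pointwise as $t\to0$. Choosing $b_l$ close to $\one_{I_l}$ in measure, we can thus make $G_t$ as close to $G_*$ in probability as we wish, for all sufficiently small $t$.

\smallskip
\noindent\textit{Step 2: ergodic measures are dense in $\mathcal P$.} By the ergodic decomposition, it is enough to approximate $\frac1L\sum_{l<L}\mu_l$ with each $\mu_l$ ergodic. Take for $\nu$ an ergodic joining of the $\mu_l$ and for $F_l$ the coordinate maps. The law of $G_*$ is $\frac1L\sum_l\mu_l$. Since $\tau_t$ is ergodic for all but countably many $t$, Step~1 gives the approximation.

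\smallskip
\noindent\textit{Step 3: decorrelation.} For a finite set $\mathcal F$ of bounded Lipschitz functions and $\eps>0$, let $\mathcal O(\mathcal F,\eps)$ be the open set of those $\mu\in\mathcal P$ for which some $P\ge1$ satisfies
\[
\Big|\int\varphi\cdot(\psi\circ T^P)\,d\mu-\int\varphi\,d\mu\int\psi\,d\mu\Big|<\eps\qquad\text{for all }\varphi,\psi\in\mathcal F.
\]
We show that its closure contains every ergodic $\mu$. Apply Step~1 to $(X,T,\mu)$ with $F_l:=T^{l(l-1)/2}$ and $t=2\pi/(LP)$. The law of $G_*$ is $\mu$, and $\tau_t^P$ translates $s$ by $2\pi/L$. Therefore
\[
\E\big[\varphi(G_*)\,\psi(G_*\circ\tau_t^P)\big]=\frac1L\sum_{l=0}^{L-1}\int\varphi\cdot(\psi\circ T^{P+l})\,d\mu+\mathcal O(1/L).
\]
By the mean ergodic theorem, this tends to $\int\varphi\,d\mu\int\psi\,d\mu$ as $L\to\infty$, uniformly in $P$. Fix $L$ large, then the $b_l$, and then $P$ large. Since $\tau_t$ preserves the measure, the error made by replacing $G_*$ with $G_t$ in the expectation is as small as we wish. Hence the law of $G_t$ is close to $\mu$ and belongs to $\mathcal O(\mathcal F,\eps)$. By Step~2, $\mathcal O(\mathcal F,\eps)$ is dense.

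\smallskip
\noindent\textit{Step 4: conclusion.} By (2) and convexity, the open set $\{\mu:\mu(U)>0\}$ is dense in $\mathcal P$ for each nonempty open $U\subset X$. Let $\mathcal D$ be a countable family of bounded real Lipschitz functions which contains $1$, separates points and is closed under products. Baire's theorem gives a measure $\mu$ with full support lying in $\mathcal O(\mathcal F,1/k)$ for all finite $\mathcal F\subset\mathcal D$ and all $k$. As $\mathcal D$ spans a dense subspace of $L^2(\mu)$, there are integers $P_k$ such that $\int\bar h\cdot(h\circ T^{P_k})\,d\mu\to|\int h\,d\mu|^2$ for every $h\in L^2(\mu)$. If $h$ is an eigenfunction, this gives $\|h\|_2=|\int h\,d\mu|$, so $h$ is constant. Thus $\mu$ is weakly mixing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bergman}\,(1)]
In view of Proposition~\ref{UKB}, it remains to check the assumptions of Proposition~\ref{baire}. The first holds with $R_tf(z):=f(e^{it}z)$.

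For $a\in\T$, let $k_a(z):=(1-az)^{-1}$. We have $\|W_j*k_a\|_p=\|W_j\|_p\le C2^{j/p'}$ and $\alpha>1/p'$. Hence $k_a\in X_{p,\alpha}$, and $k_a$ depends continuously on $a$. These vectors span a dense subspace, because $z^n=\int_\T\bar a^nk_a\,dm(a)$. They satisfy $T_\beta k_a=a\beta\,k_{a\beta}$.

Given $x=\sum_{j=1}^dc_jk_{a_j}$, define on $\T^{d+1}$
\[
\Phi(s,w):=\sum_{j=1}^dc_jw_jk_{a_js},\qquad S(s,w):=(\beta s,a_1\beta sw_1,\dots,a_d\beta sw_d).
\]
The skew product $S$ preserves Haar measure, $\Phi$ is continuous, and $T_\beta\Phi=\Phi\circ S$. The image of Haar measure under $\Phi$ is therefore invariant, and its support contains $\Phi(1,\dots,1)=x$. This gives the second assumption.
\end{proof}

\subsection{Universality for \texorpdfstring{$p>2$}{p>2}}

As in \cite{GW,Gr}, we build models from towers. The criteria of \cite{Gr} involve unconditionally convergent series or unimodular eigenvectors, whereas here $\sum z^n$ diverges in $X_{p,\alpha}$. We create cancellation by multiplying blocks of coefficients by centred random variables which equal $1$ with high probability.

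Write $X=X_{p,\alpha}$ and fix a nonatomic invertible ergodic system $(\Omega,\tau,\nu)$. Let $\mathcal E$ be the vector space of measurable maps $F\colon\Omega\to X$ with $F\circ\tau=BF$ almost everywhere. It is complete for convergence in probability.

\begin{lemma}\label{correct}
For each $\eps\in(0,1)$ there is a constant $C_\eps$ with the following property. Let $\ell\in\N$, let $g\colon\Omega\to\mathbb C$ be measurable with $\sum_{n<\ell}|g\circ\tau^n|\le a$, where $a>0$, and let $\nu'\ll\nu$ be a probability measure. Then there is $G\in\mathcal E$ such that, on a set of $\nu'$-measure at least $1-\eps$,
\begin{equation}\label{corr}
G(\omega)=\sum_{n<\ell}g(\tau^n\omega)z^n+h_\omega,\qquad h_\omega(0)=0,\quad\|h_\omega\|\le C_\eps a\ell^{-\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Since $L^p$ has type $2$, there is $\kappa\geq1$ such that $\E\|\sum\xi_jv_j\|_p^2\le\kappa\sum\E\xi_j^2\,\|v_j\|_p^2$ for all $v_j\in L^p(\T)$ and all independent centred real variables $\xi_j$. For $k\ge1$, set
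\[
\delta_k:=\frac{\eps}{8k^2},\qquad m_k:=\big\lceil(8\kappa/\delta_k)^{1/(2\alpha-1)}\big\rceil,\qquad\ell_k:=\ell m_1\cdots m_k,\qquad\ell_0:=\ell.
\]

An aperiodic invertible system has, for each $m$, a set which almost every orbit visits with gaps in $[m,2m)$: take a maximal set whose first $m$ iterates are disjoint. Applying this to $\tau$, and then to the successive induced maps, we obtain sets $Y_0\supset Y_1\supset\cdots$ with the following properties. For almost every $\omega$, the visit times to $Y_k$ cut $\Z$ into intervals, called \textit{$k$-blocks}. The $0$-blocks have length in $[\ell,2\ell)$. Each $k$-block is a union of at least $m_k$ and at most $2m_k$ consecutive $(k-1)$-blocks. In particular, $k$-blocks have length at least $\ell_k$.

On an auxiliary probability space, take independent variables $\xi_{k,j}$ equal to $1$ with probability $1-\delta_k$ and to $1-1/\delta_k$ otherwise. They are centred, and $\E\xi_{k,j}^2\le1/\delta_k$. Let $j_k(\omega)$ be the rank of the $(k-1)$-block containing $0$ inside its $k$-block, and put
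\[
\eta_k(\omega):=\xi_{k,j_k(\omega)},\qquad g_k:=g\,\eta_1\cdots\eta_k,\qquad f:=\lim_kg_k.
\]
For fixed $\omega$, the sequence $(g_k(\omega))_k$ is almost surely eventually constant, because $\sum\delta_k<\infty$. From now on $\omega$ is fixed, and probabilities refer to the $\xi_{k,j}$.

For a $k$-block $I$, let $P_I:=\sum_{n\in I}g_k(\tau^n\omega)z^n$, and let $a_k^2$ be the supremum of $\E\|P_I\|_p^2$ over all $k$-blocks. Then $a_0\le2a$. If $I_1,I_2,\dots$ are the $(k-1)$-blocks in $I$, then $P_I=\sum_j\xi_{k,j}P_{I_j}$, and $(\xi_{k,j})_j$ is independent of $(P_{I_j})_j$. Hence
\[
a_k^2\le2\kappa\delta_k^{-1}m_ka_{k-1}^2\le\tfrac14m_k^{2\alpha}a_{k-1}^2,\qquad\text{so that}\quad a_k\le2^{1-k}(\ell_k/\ell)^\alpha a.
\]
Put $Q_k:=\sum_{\ell_{k-1}\le n<\ell_k}g_k(\tau^n\omega)z^n$. The interval $[0,\ell_k)$ meets at most two $k$-blocks, so the theorem of M.~Riesz on partial sums gives $\E\|Q_k\|_p\le Ca_k$. By \eqref{LP}, $\|Q_k\|\le C\ell_{k-1}^{-\alpha}\|Q_k\|_p$. As $m_k$ grows polynomially,
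\begin{equation}\label{sumQ}
\E\sum_{k\ge1}\|Q_k\|\le Ca\ell^{-\alpha}\sum_{k\ge1}2^{-k}m_k^\alpha=:C'_\eps a\ell^{-\alpha}<\infty.
\end{equation}

Let $\Gamma_k$ be the event that $\eta_k(\tau^n\omega)\ne1$ for some $0\le n<\ell_{k-1}$. This interval meets at most two $(k-1)$-blocks, and $\eta_k$ is constant along each of them. So $\Gamma_k$ has probability at most $2\delta_k$, and $\sum_k2\delta_k<\eps/2$. If no $\Gamma_i$ with $i>k$ occurs, then $f(\tau^n\omega)=g_k(\tau^n\omega)$ for $0\le n<\ell_k$.

By the Borel--Cantelli lemma, the series $G(\omega):=\sum_{n\ge0}f(\tau^n\omega)z^n$ almost surely differs from $\sum_kQ_k$ by a polynomial. It thus belongs to $X$. If no $\Gamma_k$ occurs, then $G(\omega)=\sum_{n<\ell}g(\tau^n\omega)z^n+\sum_kQ_k$. By \eqref{sumQ} and Markov's inequality, \eqref{corr} holds with probability at least $1-\eps$, with $C_\eps:=2C'_\eps/\eps$. This is true for almost every $\omega$. By Fubini's theorem, $G\in\mathcal E$ almost surely, and some realization has the required property.
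\end{proof}

\begin{proof}[Proof of Theorem \ref{bergman}\,(2)]
For measurable $A\subset\Omega$ and $\delta>0$, let $\mathcal G(A,\delta)$ be the set of $F\in\mathcal E$ such that $\int|\varphi\circ F-\one_A|\,d\nu<\delta$ for some continuous $\varphi\colon X\to[0,1]$. For nonempty open $U\subset X$, let $\mathcal S(U):=\{F\in\mathcal E:\nu(F\in U)>0\}$. These sets are open in $\mathcal E$. We show that they are dense. Fix $F\in\mathcal E$ and $0<\eps<\min(\delta,1/2)$.

For $t>0$, choose a measurable $g\colon\Omega\to[-1,1]$ such that $t^{-1}\re F(\omega)(0)+g(\omega)$ is an even integer on $A$ and an odd integer off $A$. Let $G$ be given by Lemma~\ref{correct} with $\ell=a=1$ and $\nu'=\nu$, and put $\varphi(h):=\cos^2\big(\frac\pi{2t}\re h(0)\big)$. Outside a set of measure at most $\eps$, we have
\[
\varphi\circ(F+tG)=\one_A\qquad\text{and}\qquad\|tG\|\le t(1+C_\eps).
\]
Taking $t$ small, we conclude that $\mathcal G(A,\delta)$ is dense.

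Next, choose $x_0$ in the support of the law of $F$, a nonzero polynomial $P=\sum_{n<d}c_nz^n$, and $\rho\in(0,\eps)$ such that $U$ contains the open ball of centre $x_0+P$ and radius $2\rho$. Put $a:=2\sum|c_n|$ and take $\ell>d$ with $C_\eps a\ell^{-\alpha}<\rho$. By aperiodicity, there is a set $A'\subset\{\|F-x_0\|<\rho\}$ with $0<\nu(A')<\eps/(2\ell)$ such that $A',\tau A',\dots,\tau^\ell A'$ are disjoint. Let $g=c_n$ on $\tau^nA'$ for $0\le n<d$, and $g=0$ elsewhere. Then $\sum_{n<\ell}|g\circ\tau^n|\le a$. The polynomial $\sum_{n<\ell}g(\tau^n\omega)z^n$ equals $P$ on $A'$ and vanishes outside a set of measure $\eps$.

Apply Lemma~\ref{correct} with $\nu'=\frac12(\nu+\nu(\,\cdot\mid A'))$. The resulting $G$ satisfies $\|G\|<\eps$ outside a set of $\nu$-measure $3\eps$, and $\|G-P\|<\rho$ on a subset of $A'$ of positive measure. Thus $F+G\in\mathcal S(U)$, and $\mathcal S(U)$ is dense.

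By Baire's theorem, some $F\in\mathcal E$ belongs to $\mathcal S(U)$ for all $U$ in a countable base, and to $\mathcal G(A,1/k)$ for all $k$ and all $A$ in a countable dense subset of the measure algebra. Its law has full support, and $F$ generates the $\sigma$-algebra of $\Omega$ modulo null sets. Hence $F$ is an isomorphism of the system onto $(X,B,F_*\nu)$. Together with Proposition~\ref{UKB}, this proves the theorem.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thmB}]
The direct implication in (1) is Theorem~\ref{hilbert}. Conversely, an ergodic system with discrete spectrum is a rotation of a compact metrizable abelian group. If $(\chi_n)$ is a sequence listing all its characters, the map $\omega\mapsto(2^{-n}\chi_n(\omega))_n$ models it by a diagonal unitary operator. Assertions (2) and (3) follow from Theorems~\ref{entropy} and~\ref{bergman}, and (4) is Proposition~\ref{ell1}.
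\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The implications $(2)\Rightarrow(3)\Rightarrow(4)$ are immediate, and $(4)\Rightarrow(1)$ is Corollary~\ref{noUFHC}. Let $p\ne2$. Theorem~\ref{bergman}, applied to a Bernoulli shift when $p>2$, gives a UKB operator $T$ on $\ell^p$ with a weakly mixing measure $\mu$ of full support.

The space $L^p[0,1]$ is isomorphic to $L^p([0,1];\ell^p)$, on which $I\otimes T$ is UKB. Let $(h_j)$ be unit vectors spanning a dense subspace of $L^p[0,1]$, and let $(x_j)$ be independent with law $\mu$. Choose $\eps_j>0$ such that $\mu(\eps_j\|x\|>2^{-j})<2^{-j}$. The series $\sum_j\eps_jh_j\otimes x_j$ converges almost surely. Its law is invariant under $I\otimes T$ and is a factor of $\mu^{\otimes\N}$, so it is weakly mixing. It has full support, because the first $J$ terms approximate any given $\sum_{j\le J}h_j\otimes y_j$ with positive probability, while the independent remainder has norm at most $2^{-J}$ with positive probability.
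\end{proof}

\begin{remark}
We do not know which zero entropy systems are modelled by Kreiss bounded operators on $\ell^p$ when $1<p<2$.
\end{remark}

\section{A strongly Kreiss bounded frequently hypercyclic operator}

We now prove Theorem~\ref{thmC} by means of a multiplication operator with very thin spectrum. Sparse sets of eigenvalues are used to slow down powers in \cite{BG}, and to obtain the uniform Kreiss condition in \cite{ArUKB}.

Let $2<p<\infty$ and $1/2<\alpha<1/p'$. Equip $\Delta:=\{0,1\}^\N$ with the coin tossing measure $\sigma$. Let $\mathcal Q_j$ be its partition into $2^j$ cylinders of length $j$, and let $\E_j$ be the corresponding conditional expectation. Put $d_0:=\E_0$ and $d_j:=\E_j-\E_{j-1}$. Let $X$ be the completion of $L^p(\sigma)$ for the norm
\[
\|f\|:=\Big(\sum_{j\ge0}2^{-j\alpha p}\|d_jf\|_p^p\Big)^{1/p}.
\]
Haar functions of the same generation have disjoint supports, so $X$ is isometric to $\ell^p$. We denote by $\osc_Q\varphi$ the diameter of $\varphi(Q)$.

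\begin{lemma}\label{mult}
If $\varphi\colon\Delta\to\mathbb C$ is continuous and $v(\varphi):=\|\varphi\|_\infty+\sup_j\sum_{Q\in\mathcal Q_j}\osc_Q\varphi$ is finite, then multiplication by $\varphi$ is bounded on $X$, with norm at most $Cv(\varphi)$.
\end{lemma}

\begin{proof}
Let $f\in L^p(\sigma)$. For $j\le i$, we use $\|d_i(\varphi\,d_jf)\|_p\le2v(\varphi)\|d_jf\|_p$. For $j>i$, we have $\E_i(\varphi\,d_jf)=\E_i((\varphi-\E_{j-1}\varphi)d_jf)$ and
\[
\E_i|\varphi-\E_{j-1}\varphi|^{p'}\le2^{i-j+1}\sum_{Q\in\mathcal Q_{j-1}}(\osc_Q\varphi)^{p'}\le2^{i-j+1}v(\varphi)^{p'}.
\]
The conditional H\"older inequality gives $\|d_i(\varphi\,d_jf)\|_p\le C2^{-(j-i)/p'}v(\varphi)\|d_jf\|_p$. Since $0<\alpha<1/p'$, we conclude by Young's inequality as in Proposition~\ref{UKB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Choose positive numbers $\theta_j$ such that $\theta_1\le1/4$, $\theta_{j+1}\le\theta_j^2$, and $\rho_n\ge2^j$ whenever $n\theta_j>1$. Put $u(s):=\sum_js_j\theta_j\in[0,1/3]$ for $s\in\Delta$, and let $T$ be multiplication by $\zeta:=e^{iu}$. For $j\ge1$, the sets $u(Q)$, $Q\in\mathcal Q_j$, lie in intervals $J_Q\subset[0,1/3]$ of length at most $2\theta_{j+1}$, at mutual distance at least $\theta_j/2$.

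\smallskip
\noindent\textit{Growth of the powers.} Let $J\ge0$ be the least integer with $n\theta_{J+1}\le1$. Then $2^J\le\rho_n$, and $n\theta_{j+1}\le4^{J-j}$ for $j\ge J$. Hence, for every $j$,
\[
\sum_{Q\in\mathcal Q_j}\osc_Q\zeta^n\le2^{j+1}\min(1,n\theta_{j+1})\le2^{J+1}.
\]
By Lemma~\ref{mult}, $T$ is bounded and $\|T^n\|\le C\rho_n$.

\smallskip
\noindent\textit{The strong Kreiss condition.} Let $w=te^{-ib}$ with $t>0$. The operator $e^{-t}e^{wT}$ is multiplication by $\psi\circ u$, where $\psi(x):=\exp(t(e^{i(x-b)}-1))$. We have $|\psi(x)|=e^{-t(1-\cos(x-b))}\le1$ and $|\psi'|=t|\psi|$. For $j\ge1$, the separation of the intervals $J_Q$ and the Gaussian decay of $|\psi|$ give $\sum_{Q\in\mathcal Q_j}\sup_{J_Q}|\psi|\le C(1+(\sqrt t\,\theta_j)^{-1})$. Since $\theta_{j+1}\le\theta_j^2$,
\[
\sum_{Q\in\mathcal Q_j}\osc_Q(\psi\circ u)\le2\min(1,t\theta_{j+1})\sum_{Q\in\mathcal Q_j}\sup_{J_Q}|\psi|\le C\min(1,t\theta_j^2)\Big(1+\frac1{\sqrt t\,\theta_j}\Big)\le C.
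\]
Lemma~\ref{mult} shows that $T$ is strongly Kreiss bounded.

\smallskip
\noindent\textit{Frequent hypercyclicity.} Since $\|d_jf\|_p\le2^{j/2}\|d_jf\|_2$ and $\alpha>1/2$, the inclusion of $L^p(\sigma)$ in $X$ extends to a bounded map $\iota\colon L^2(\sigma)\to X$. Let $(h_m)$ be the orthonormal Haar basis. In the Gaussian series $\sum_mg_mh_m$, the part of generation $j$ has $p$-th moment at most $C2^{jp/2}$ in $L^p(\sigma)$. The series therefore converges almost surely in $X$. Its law $\mu$ is a Gaussian measure with full support and covariance $\iota\iota^*$.

We have $T\iota=\iota V$, where $V$ is multiplication by $\zeta$ on $L^2(\sigma)$. This operator is unitary, and it has no eigenvalue because $\zeta$ is injective and $\sigma$ is nonatomic. By \cite[Chapter~5]{BM}, an intertwining with a unitary operator implies that $\mu$ is $T$-invariant, and the absence of eigenvalues implies that it is weakly mixing. Hence $T$ is frequently hypercyclic.
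\end{proof}

\begin{remark}
By \cite[Corollary~4.7]{AAC}, the operator of Theorem~\ref{thmC} is not SCB, and so neither is its adjoint. Thus strong Kreiss boundedness does not imply strong Ces\`aro boundedness on $\ell^p$ for $1<p<\infty$, $p\ne2$. We do not know whether Theorem~\ref{thmC} holds for $1<p<2$.
\end{remark}

\end{document}
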